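\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ave}{\operatorname{ave}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cond}{\stackrel{\mathcal{D}}{\to}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bDel}{\mathbf{\Delta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
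\newcommand{\bg}{\mathbf{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title{A Short Proof of the Central Limit Theorem for Two-Sample\\
Covariance Testing in High-Dimensional Elliptical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{D25} proved that the Li--Chen estimator of the squared Frobenius distance
between two covariance matrices is asymptotically normal for elliptical data. Her
theorem covers the null and the alternative, whatever the ratio of dimension to
sample size. We give a short, self-contained proof. Up to a negligible remainder,
the centered statistic is affine in the outer product of each observation with
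itself. These outer products can therefore be exchanged for Gaussian matrices one
at a time, and the resulting Gaussian polynomial can be diagonalized. No martingale
limit theorem or conditional variance is needed, and the elliptical model enters
through one elementary moment lemma. The argument also works under weaker moment
and spectral conditions.
\end{abstract}

\section{Introduction}

Let $\bS_1$ and $\bS_2$ be the covariance matrices of two populations in $\R^p$,
from which independent samples of sizes $n_1$ and $n_2$ are drawn. When $p$ is
large, a standard way to decide between
\begin{align}\label{eq_hyp}
 \mathsf H_0:\bS_1=\bS_2\qquad\text{and}\qquad \mathsf H_1:\bS_1\ne\bS_2
\end{align}
is to use the unbiased estimator $T_n$ of $\|\bS_1-\bS_2\|_F^2$ due to \citet{LC12}.

\medskip\noindent\textbf{The elliptical model and the known proof.}
\citet{LC12} found the limit law of $T_n$ in a model of independent component type.
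\citet[Theorem 2.1]{D25} found it for elliptical observations
$\boldsymbol\mu+\xi\bS^{1/2}\bu$, where $\bu$ is a uniform direction and $\xi$ an
independent radius. Her proof, the only one we know of, applies the martingale
central limit theorem. It computes the martingale differences in each sample and
evaluates the mean of their total conditional variance. It then bounds the variance
of that conditional variance, and the fourth moments of the differences. These steps
require long expansions of traces of random matrices. They also draw on moment
lemmas for elliptical vectors from \citet{HLLZ19} and \citet{WL23,WL24}.

\medskip\noindent\textbf{Our contributions.}
\begin{enumerate}[label=(\roman*)]
\item We prove the full theorem without these expansions. The concentration of the
conditional variance is replaced by a one-line deterministic bound on a quadratic
form, see \eqref{eq_Q}. The two samples, the two hypotheses and all growth rates of
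$p$ are treated together.
\item The proof is self-contained. It uses Taylor's formula, the spectral theorem,
Gaussian integrals, L\'evy's continuity theorem and Slutsky's lemma. All moment
estimates for the elliptical model are derived in Lemma \ref{lem_mom}.
\item The proof needs eight moments of $\xi$ instead of sixteen, and a single
spectral condition instead of a family of mixed trace conditions.
\end{enumerate}

\noindent\textbf{Related work.}
The theorem is D\"ornemann's, and the general tools below are not new. The
replacement method goes back to \citet{L22}. It was developed for polynomials and
other smooth functions by \citet{R79}, \citet{C06} and \citet{MOO10}. Our reduction
of $T_n$ is a decomposition in the manner of \citet{H48}, and the passage from
spherical to Gaussian moments is classical \citep{FKN90}.

Gaussian comparison for high-dimensional quadratic statistics appears in
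\citet{XZW14}, \citet{WX22} and \citet{HLDG23}. The closest work in method is
\citet{ZWZ22}. They regard \eqref{eq_hyp} as a problem about the means of outer
products, apply the statistic of \citet{CQ10}, and compare its purely quadratic part
with a Gaussian counterpart. See also \citet{W26a} on calibrating covariance tests,
and \citet{W26b} on Gaussian comparison for mean tests under alternatives.

The comparison of \citet{ZWZ22} is proved for known population means and assumes
bounded kurtosis of all linear functionals of the outer products. The latter does
not follow from the present assumptions (Remark \ref{rem_sizes}). The third-moment
bound \eqref{eq_third} takes its place here. That bound lets us exchange the linear
and quadratic parts of $T_n$ in one step, however $p$ compares with the sample sizes.

\medskip\noindent\textbf{Overview.}
Section \ref{sec_method} defines the statistic, and Section \ref{sec_theory} states
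the theorem and its consequences for testing. Appendix \ref{sec_proofs} contains
the proofs, and Appendix \ref{sec_background} the moment lemma. For numerical
results we refer to \citet{D25}.

\section{The two-sample statistic and its limit law}

\subsection{Methodology}\label{sec_method}

All quantities depend on an index $n\to\infty$, which is mostly suppressed. Pool the
observations as $\bx_1,\dots,\bx_N$, where $N=n_1+n_2$, and let $I_a$ be the index
set of sample $a\in\{1,2\}$. Write
\[
 \ip{\bA}{\bB}=\tr(\bA^\top\bB),\qquad \bDel=\bS_1-\bS_2,\qquad
 s=\tr(\bS_1^2)+\tr(\bS_2^2).
\]

\noindent\emph{The statistic.}
Given $a,b\in\{1,2\}$, let $\ave_{ab}$ denote the average over all pairwise distinct
indices $j,k\in I_a$ and $l,m\in I_b$. Define
\begin{align}\label{eq_T}
 U_{ab}=\ave_{ab}\big\langle \bx_j(\bx_j-\bx_k)^\top,\ \bx_l(\bx_l-\bx_m)^\top\big\rangle,
 \qquad T_n=U_{11}+U_{22}-2U_{12}.
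\end{align}
The kernel equals
\[
 (\bx_j^\top\bx_l)^2-\bx_j^\top\bx_l\,\bx_l^\top\bx_k-\bx_l^\top\bx_j\,\bx_j^\top\bx_m
 +\bx_j^\top\bx_l\,\bx_k^\top\bx_m .
\]
Thus $U_{aa}$ and $U_{12}=U_{21}$ are the estimators of \citet{LC12}, denoted by
$U_{n,a}$ and $V_n$ in \citet{D25}.

\medskip\noindent\emph{The normalization.}
With $\tau_1,\tau_2$ as in \ref{A1} below, set
\begin{align}\label{eq_sigma}
 \sigma_n^2=\sum_{a=1}^2\left\{\frac{4\tr^2(\bS_a^2)}{n_a^2}
 +\frac{8\tr[(\bS_a\bDel)^2]}{n_a}
 +\frac{4(\tau_a-2)\tr^2(\bS_a\bDel)}{p\,n_a}\right\}
 +\frac{8\tr^2(\bS_1\bS_2)}{n_1n_2}.
\end{align}

\noindent\emph{The test.}
Let $\hat\sigma_n=2U_{11}/n_1+2U_{22}/n_2$. At level $\alpha\in(0,1)$, the test
rejects $\mathsf H_0$ if $T_n/\hat\sigma_n$ exceeds the standard normal
$(1-\alpha)$-quantile.

\subsection{Theoretical results}\label{sec_theory}

We work under the hypotheses of \citet{D25}.

\begin{assumption}\leavevmode
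\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The observations are independent. Those in sample $a$ are
distributed as $\boldsymbol\mu_a+\xi_a\bS_a^{1/2}\bu$, where $\bu$ is uniform on the
unit sphere of $\R^p$ and $\xi_a\ge0$ is independent of $\bu$. For a constant
$\tau_a>0$,
\[
 \E\xi_a^2=p,\qquad \Var\big(\xi_a^2/\sqrt p\big)=\tau_a+o(1),\qquad
 \E\big|(\xi_a^2-p)/\sqrt p\big|^8=o(p^2).
\]
\item\label{A2} We have $p,n_1,n_2\to\infty$, and $n_1$ and $n_2$ are of the same order.
\item\label{A3} For all $a,b,c,d\in\{1,2\}$, we have $\tr(\bS_a\bS_b)\to\infty$ and
\[
 \tr(\bS_a\bS_b\bS_c\bS_d)=o\{\tr(\bS_a\bS_b)\tr(\bS_c\bS_d)\}.
\]
\end{enumerate}
\end{assumption}

\begin{remark}
By the Cauchy--Schwarz inequality and $\|\bS_a\|_\op^4\le\tr(\bS_a^4)$, these
assumptions imply
\begin{align}\label{eq_weak}
 \E\big|(\xi_a^2-p)/\sqrt p\big|^4=o(p)\quad\text{and}\quad
 \|\bS_a\|_\op^2/s\to0,\qquad a=1,2.
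\end{align}
\end{remark}

\begin{theorem}\label{thm_main}
Under \ref{A1}--\ref{A3},
\[
 \frac{T_n-\|\bS_1-\bS_2\|_F^2}{\sigma_n}\cond\mathcal N(0,1).
\]
The same is true if \ref{A3} and the last condition in \ref{A1} are replaced by
\eqref{eq_weak}.
\end{theorem}

The first assertion is Theorem 2.1 of \citet{D25}. Both assertions are proved in
Section \ref{sec_proof_main}.

\begin{remark}\label{rem_sizes}
\citet{D25} words \ref{A2} by asking that $n_1/N$ be of order one. Her Remark 1 and
her proof of power consistency show that comparable sample sizes are meant. The
following example, which is not used in the proofs, shows that one cannot allow
$n_2=o(n_1)$.

Take zero means, $n_2=n$, $p=n^4$ and $\bS_2=\bI$. Let $\xi_2^2=p\pm n^3$ with
probability $1/(2n^2)$ each, and $\xi_2^2=p$ otherwise. Let the first sample be
Gaussian with $\bS_1=(1+c)\bI$, $c>0$. Then \ref{A1} and \ref{A3} hold with
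$\tau_2=1$, although $\xi_2^2$ has kurtosis $n^2$. For fixed $n$, let $n_1\to\infty$
and then $c\to\infty$. The standardized statistic converges in probability to
\[
 -\sqrt{\frac np}\,\bigg\{\frac1n\sum_{j\in I_2}(\bx_j^\top\bx_j-p)
 -\frac1{n(n-1)}\sum_{j\ne k\in I_2}\bx_j^\top\bx_k\bigg\}.
\]
The first sum vanishes with probability at least $1-1/n$, and the contribution of
the second is centered with variance $2/(n-1)$. So if $c(n)$ and $n_1(n)$ grow fast
enough, the standardized statistic tends to zero in probability.
\end{remark}

The guarantees for the test in \citet{D25} follow quickly, see
Section \ref{sec_proof_cor}.

\begin{corollary}[Level and power]\label{cor_test}
Assume either set of conditions in Theorem \ref{thm_main}. The rejection
probability tends to $\alpha$ if $\bS_1=\bS_2$ for all large $n$, and to one if
$\|\bDel\|_F^2/\sigma_n\to\infty$.
\end{corollary}

\appendix
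\section{Proofs of main results}\label{sec_proofs}

The symbol $\lesssim$ hides a constant that depends neither on $n$ nor on the
observation indices, and $\asymp$ means $\lesssim$ in both directions. The $L^r$
norm of a random variable is $\|\cdot\|_r$. We use \ref{A3} and the last condition
in \ref{A1} only through \eqref{eq_weak}.

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_proof_main}

Put $\bA_a=\bS_a^{1/2}\bDel\bS_a^{1/2}$. The second and third terms inside the
braces in \eqref{eq_sigma} add up to
\[
 \frac4{n_a}\Big\{2\|\bA_a\|_F^2+(\tau_a-2)\frac{\tr^2\bA_a}{p}\Big\}
 \ge\frac{4\min(2,\tau_a)}{n_a}\|\bA_a\|_F^2,
\]
because $\tr^2\bA_a\le p\|\bA_a\|_F^2$. Also, $\tr\bA_a$ is a difference of two
numbers in $[0,s]$. Hence
\begin{align}\label{eq_scale}
 |\tr\bA_a|\le s\lesssim N\sigma_n,\qquad \|\bA_a\|_F^2\lesssim N\sigma_n^2.
\end{align}

\noindent\textbf{Reduction to a polynomial in the outer products.}
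Symmetrizing in $(j,k)$ and in $(l,m)$ turns the kernel in \eqref{eq_T} into
$\frac14\{(\bx_j-\bx_k)^\top(\bx_l-\bx_m)\}^2$. We may therefore take
$\boldsymbol\mu_1=\boldsymbol\mu_2=\mathbf 0$. For $j,k\in I_a$, write
\[
 \bY_j=\bx_j\bx_j^\top-\bS_a,\qquad \bH_{jk}=\bY_j-\bx_j\bx_k^\top,
\]
so that $\bx_j(\bx_j-\bx_k)^\top=\bS_a+\bH_{jk}$. With $\epsilon_1=1$ and
$\epsilon_2=-1$, bilinearity gives
\begin{align}\label{eq_expand}
 T_n-\|\bDel\|_F^2=2\sum_a\epsilon_a\ave_{aa}\ip{\bDel}{\bH_{jk}}
 +\sum_{a,b}\epsilon_a\epsilon_b\ave_{ab}\ip{\bH_{jk}}{\bH_{lm}}.
\end{align}
Keeping only the term $\bY_j$ of each $\bH_{jk}$ leaves
\begin{align}\label{eq_F}
 F(\bY)=\sum_{k}w_k\ip{\bDel}{\bY_k}+\sum_{k\ne l}w_{kl}\ip{\bY_k}{\bY_l}.
\end{align}
Here, for $k\in I_a$, we have $w_k=2\epsilon_a/n_a$, while $w_{kl}$ equals
$1/\{n_a(n_a-1)\}$ if $l\in I_a$ and $-1/(n_1n_2)$ otherwise. In particular,
$|w_k|\lesssim N^{-1}$ and $|w_{kl}|\lesssim N^{-2}$. In Section \ref{sec_rem} we
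check that
\begin{align}\label{eq_rem}
 \E\big\{T_n-\|\bDel\|_F^2-F(\bY)\big\}^2\lesssim\sigma_n^2/N.
\end{align}

\noindent\textbf{Passage to Gaussian matrices.}
Regard $\bY_k$ as a centered random element of the Euclidean space $\mathcal S$ of
symmetric $p\times p$ matrices, and let $\Omega_k$ be its covariance operator. Let
$\bG_1,\dots,\bG_N$ be centered Gaussian elements of $\mathcal S$ with covariance
operators $\Omega_1,\dots,\Omega_N$, independent of each other and of the data.

\begin{lemma}\label{lem_var}
We have $\Var F(\bG)=\Var F(\bY)=(1+o(1))\sigma_n^2$.
\end{lemma}

\begin{lemma}\label{lem_swap}
For each $t\in\R$, we have $\E e^{\ii tF(\bY)/\sigma_n}-\E e^{\ii tF(\bG)/\sigma_n}\to0$.
\end{lemma}

\begin{lemma}\label{lem_gauss}
For each $t\in\R$, we have $\E e^{\ii tF(\bG)/\sigma_n}\to e^{-t^2/2}$.
\end{lemma}

Lemmas \ref{lem_swap} and \ref{lem_gauss} and L\'evy's continuity theorem give
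$F(\bY)/\sigma_n\cond\mathcal N(0,1)$. Theorem \ref{thm_main} then follows from
\eqref{eq_rem} and Slutsky's lemma.

\subsubsection{Proofs of Lemmas \ref{lem_var}, \ref{lem_swap} and \ref{lem_gauss}}

\begin{proof}[Proof of Lemma \ref{lem_var}]
The variables $\ip{\bDel}{\bY_k}$ and $\ip{\bY_k}{\bY_l}$, $k<l$, are centered and
pairwise uncorrelated. Their variances $\ip{\bDel}{\Omega_k\bDel}$ and
$\tr(\Omega_k\Omega_l)$ depend only on the covariance operators. The same holds with
$\bG$ in place of $\bY$. So both variances in the lemma equal
\[
 \sum_{a=1}^2\Big\{\frac{4q_a}{n_a}+\frac{2v_{aa}}{n_a(n_a-1)}\Big\}+\frac{4v_{12}}{n_1n_2},
\]
where $q_a=\E\ip{\bDel}{\bY_k}^2$ and $v_{ab}=\E\ip{\bY_k}{\bY_l}^2$ for distinct
$k\in I_a$ and $l\in I_b$. By \eqref{eq_second} and \eqref{eq_pair}, this is
$(1+o(1))\sigma_n^2+o(s^2/N^2)$. Now use \eqref{eq_scale}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_swap}]
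For a fixed $\bB\in\mathcal S$, the normal variable $\ip{\bB}{\bG_k}$ has the same
$L^2$ norm as $\ip{\bB}{\bY_k}$. Consequently,
\begin{align}\label{eq_compare}
 \E|\ip{\bB}{\bG_k}|^r\lesssim\E|\ip{\bB}{\bY_k}|^r,\qquad r=3,4.
\end{align}
By conditioning, this extends to random $\bB$ independent of $(\bY_k,\bG_k)$.

Exchange $\bY_k$ for $\bG_k$ successively for $k=1,\dots,N$. At step $k$, the other
arguments of $F$ are $\bX_l=\bG_l$ for $l<k$ and $\bX_l=\bY_l$ for $l>k$. As a
function of its $k$th argument, $F$ has the form $F_k+\ip{\bD_k}{\cdot\,}$, where
\[
 \bD_k=w_k\bDel+2\sum_{l\ne k}w_{kl}\bX_l
\]
and $(F_k,\bD_k)$ is independent of $(\bY_k,\bG_k)$. Given $(F_k,\bD_k)$, the
variables $\ip{\bD_k}{\bY_k}$ and $\ip{\bD_k}{\bG_k}$ have the same first two
moments. By $|e^{\ii y}-1-\ii y+y^2/2|\le|y|^3/6$ and \eqref{eq_compare}, step $k$
thus changes the characteristic function by at most a constant times
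$|t|^3\sigma_n^{-3}\E|\ip{\bD_k}{\bY_k}|^3$. It suffices to show that
\begin{align}\label{eq_goal}
 \max_k\E|\ip{\bD_k}{\bY_k}|^3=o(\sigma_n^3/N).
\end{align}
For the first term of $\bD_k$, with $k\in I_a$, \eqref{eq_third} and
\eqref{eq_scale} give
\[
 \E|w_k\ip{\bDel}{\bY_k}|^3
 \lesssim\frac{\|\bA_a\|_F^3+o(1)\|\bA_a\|_F^2|\tr\bA_a|}{N^3}
 \lesssim\frac{\sigma_n^3}{N^{3/2}}+o(1)\frac{\sigma_n^3}{N}.
\]
For the second term, \eqref{eq_compare} and \eqref{eq_pair} give
$\|\ip{\bX_l}{\bY_k}\|_4\lesssim s$ for all $l\ne k$. Given $\bY_k$, these variables
are independent and centered. Applying \eqref{eq_four} conditionally, we get
\[
 \E\Big(\sum_{l\ne k}w_{kl}\ip{\bX_l}{\bY_k}\Big)^4
 \le3N\sum_{l\ne k}w_{kl}^4\,\E\ip{\bX_l}{\bY_k}^4
 \lesssim\frac{s^4}{N^6}\lesssim\frac{\sigma_n^4}{N^2}.
\]
The third absolute moment of this sum is therefore $O(\sigma_n^3/N^{3/2})$, and
\eqref{eq_goal} follows.
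\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_gauss}]
Since $\|\bS_a^{1/2}\bB\bS_a^{1/2}\|_F\le\|\bS_a\|_\op\|\bB\|_F$, we obtain from
\eqref{eq_second} and \eqref{eq_weak} that
\[
 \|\Omega_k\|_\op=\sup_{\|\bB\|_F=1}\E\ip{\bB}{\bY_k}^2\lesssim\max_a\|\bS_a\|_\op^2=o(s).
\]
Write $\bG_k=\Omega_k^{1/2}\bZ_k$, where $\bZ=(\bZ_1,\dots,\bZ_N)$ is standard
Gaussian in $\mathcal S^N$. Then $F(\bG)/\sigma_n$ is a linear form in $\bZ$ plus a
quadratic form $Q(\bZ)$. For every value of $\bZ$,
\begin{align}\label{eq_Q}
 |Q(\bZ)|=\frac1{\sigma_n}\Big|\sum_{k\ne l}w_{kl}\ip{\Omega_k^{1/2}\bZ_k}{\Omega_l^{1/2}\bZ_l}\Big|
 \le\frac{o(s)}{N^2\sigma_n}\Big(\sum_k\|\bZ_k\|_F\Big)^2
 \le o(1)\sum_k\|\bZ_k\|_F^2,
\end{align}
by the Cauchy--Schwarz inequality and \eqref{eq_scale}. So the eigenvalues
$\lambda_\nu$ of $Q$ satisfy $\max_\nu|\lambda_\nu|\to0$. They sum to $\E Q(\bZ)=0$.
In an orthonormal eigenbasis,
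\[
 F(\bG)/\sigma_n=\sum_\nu\{\lambda_\nu(g_\nu^2-1)+\beta_\nu g_\nu\},
\]
with real numbers $\beta_\nu$ and independent standard normal variables $g_\nu$.
Lemma \ref{lem_var} says that $\sum_\nu(2\lambda_\nu^2+\beta_\nu^2)\to1$. By a
Gaussian integral, the $\nu$th summand has characteristic function
$e^{\psi_\nu(t)}$, where
\[
 \psi_\nu(t)=-\frac12\log(1-2\ii t\lambda_\nu)-\ii t\lambda_\nu
 -\frac{t^2\beta_\nu^2}{2(1-2\ii t\lambda_\nu)}
 =-\frac{t^2}2(2\lambda_\nu^2+\beta_\nu^2)\{1+O(|t\lambda_\nu|)\}
\]
with an absolute implied constant. Hence $\sum_\nu\psi_\nu(t)\to-t^2/2$.
\end{proof}

\subsubsection{Proof of \eqref{eq_rem}}\label{sec_rem}

\begin{proof}
The terms dropped from \eqref{eq_expand} form a fixed linear combination of averages
of the kernels
\[
 h_2=\bx_j^\top\bDel\bx_k,\qquad h_3=\bx_j^\top\bY_l\bx_k,\qquad
 h_4=\bx_j^\top\bx_l\,\bx_k^\top\bx_m,
\]
with distinct $j,k\in I_a$ and $l,m\in I_b$. Each $h_r$ involves $r$ observations
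and has mean zero in any one of them when the others are held fixed. Two of its
copies are therefore orthogonal unless they have the same index set. The average
runs over $\asymp N^r$ copies, of which at most $r!$ share an index set. Its second
moment is thus $O(N^{-r}\E h_r^2)$.

We have $\E h_2^2=\|\bA_a\|_F^2$. By \eqref{eq_pair} and the Cauchy--Schwarz
inequality, both $h_4$ and $\bx_j^\top\bx_l\,\bx_l^\top\bx_k$ have $L^2$ norm
$O(s)$. So does $h_3$, which is the latter product minus its conditional mean given
$\bx_j,\bx_k$. The left side of \eqref{eq_rem} is therefore at most a constant times
$N^{-2}\max_a\|\bA_a\|_F^2+N^{-3}s^2$, which is $O(\sigma_n^2/N)$ by \eqref{eq_scale}.
\end{proof}

\subsection{Proof of Corollary \ref{cor_test}}\label{sec_proof_cor}

\begin{proof}
The kernel of $U_{aa}$ has mean $\tr(\bS_a^2)$ and, by \eqref{eq_pair}, $L^2$ norm
$O(s)$. Only a fraction $O(1/N)$ of the pairs of index tuples overlap, so
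$\Var U_{aa}\lesssim s^2/N$. Since $\E\hat\sigma_n\asymp s/N$, it follows that
$\hat\sigma_n/\E\hat\sigma_n\to1$ in probability. Under $\mathsf H_0$ we have
$\E\hat\sigma_n=\sigma_n$, and in general $\E\hat\sigma_n\lesssim\sigma_n$ by
\eqref{eq_scale}. Both claims now follow from Theorem \ref{thm_main}.
\end{proof}

\section{Background results}\label{sec_background}

If $\zeta_1,\dots,\zeta_M$ are independent and centered, expanding the fourth power
shows that
\begin{align}\label{eq_four}
 \E\Big(\sum_j\zeta_j\Big)^4\le3\Big(\sum_j\|\zeta_j\|_4^2\Big)^2\le3M\sum_j\E\zeta_j^4.
\end{align}
Let $\bg$ be standard normal in $\R^p$. Diagonalizing a symmetric matrix $\bA$ and
using \eqref{eq_four} gives
\begin{align}\label{eq_gq}
 \Var(\bg^\top\bA\bg)=2\|\bA\|_F^2,\qquad \|\bg^\top\bA\bg-\tr\bA\|_4\lesssim\|\bA\|_F.
\end{align}

\begin{lemma}\label{lem_mom}
Assume either set of conditions in Theorem \ref{thm_main}. Let $\bx,\bx'$ be
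independent centered observations from samples $a,b$, possibly with $a=b$. Put
$\bY=\bx\bx^\top-\bS_a$ and $\bY'=\bx'\bx'^\top-\bS_b$.
\begin{enumerate}[label=(\alph*)]
\item Uniformly over symmetric matrices $\bB$, with $\bA=\bS_a^{1/2}\bB\bS_a^{1/2}$,
\begin{align}
 \E\ip{\bB}{\bY}^2&=(1+o(1))\Big\{2\|\bA\|_F^2+(\tau_a-2)\frac{\tr^2\bA}{p}\Big\}
 \lesssim\|\bA\|_F^2,\label{eq_second}\\
 \E|\ip{\bB}{\bY}|^3&\lesssim\|\bA\|_F^3+o(1)\|\bA\|_F^2\,|\tr\bA|.\label{eq_third}
\end{align}
\item We have
\begin{align}\label{eq_pair}
 \|(\bx^\top\bx')^2\|_4\lesssim s,\qquad \|\ip{\bY}{\bY'}\|_4\lesssim s,\qquad
 \E\ip{\bY}{\bY'}^2=2\tr^2(\bS_a\bS_b)+o(s^2).
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bx=\xi\bS_a^{1/2}\bu$ and $\eta=\xi^2/p-1$. By \ref{A1} and \eqref{eq_weak},
\[
 \E\eta^2=\frac{\tau_a+o(1)}p,\qquad \E\eta^4=o(1/p),\qquad
 \E|\eta|^3\le(\E\eta^2\,\E\eta^4)^{1/2}=o(1/p).
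\]
The direction of $\bg$ is uniform and independent of its length. So for
$r\in\{1,2,3,4\}$ and every homogeneous polynomial $f$ of degree $2r$,
\begin{align}\label{eq_polar}
 \E f(\xi\bu)=\kappa_r\,\E f(\bg),\qquad
 \kappa_r=\frac{p^r\,\E(1+\eta)^r}{p(p+2)\cdots(p+2r-2)}\to1.
\end{align}

(a) Let $\bA_0=\bA-p^{-1}(\tr\bA)\bI$. Then $\tr\bA_0=0$,
$\|\bA\|_F^2=\|\bA_0\|_F^2+p^{-1}\tr^2\bA$, and
\[
 \ip{\bB}{\bY}=\xi^2\bu^\top\bA_0\bu+\eta\tr\bA.
\]
The two terms are orthogonal, because $\bu^\top\bA_0\bu$ is centered and independent
of $\xi$. By \eqref{eq_polar} and \eqref{eq_gq}, the first has second moment
$2\kappa_2\|\bA_0\|_F^2$ and $L^4$ norm $O(\|\bA_0\|_F)$. Therefore
\[
 \E\ip{\bB}{\bY}^2=2\kappa_2\|\bA_0\|_F^2+(\tau_a+o(1))\frac{\tr^2\bA}{p},\qquad
 \E|\ip{\bB}{\bY}|^3\lesssim\|\bA_0\|_F^3+o(1)\frac{|\tr\bA|^3}{p}.
\]
Since $\tau_a>0$ and $p^{-1}\tr^2\bA\le\|\bA\|_F^2$, this proves \eqref{eq_second}
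and \eqref{eq_third}.

(b) Let $h=(\bx^\top\bx')^2$ and $\bK=\bS_a^{1/2}\bS_b\bS_a^{1/2}$. Then
$\E h=\tr\bK=\tr(\bS_a\bS_b)\le s$, and $\|\bK\|_F\le\|\bS_a\|_\op\|\bS_b\|_F=o(s)$
by \eqref{eq_weak}. If $\bg'$ is an independent copy of $\bg$, then
$\bg^\top\bS_a^{1/2}\bS_b^{1/2}\bg'$ is, given $\bg$, centered normal with variance
$\bg^\top\bK\bg$. Applying \eqref{eq_polar} to $\bx$ and to $\bx'$, and then
\eqref{eq_gq}, we find
\[
 \E h^2=(3+o(1))\,\E(\bg^\top\bK\bg)^2=3\tr^2\bK+o(s^2),\qquad
 \E h^4\lesssim\E(\bg^\top\bK\bg)^4\lesssim s^4.
\]
This gives the first bound in \eqref{eq_pair}, as well as
$\Var h=2\tr^2\bK+o(s^2)$. Finally,
\[
 \ip{\bY}{\bY'}=h-\E[h\mid\bx]-\E[h\mid\bx']+\E h
 =(h-\E h)-\ip{\bS_b}{\bY}-\ip{\bS_a}{\bY'}.
\]
The middle expression has $L^4$ norm at most $4\|h\|_4\lesssim s$. On the right,
$\|\ip{\bS_b}{\bY}\|_2\lesssim\|\bK\|_F=o(s)$ by \eqref{eq_second}, and exchanging
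$a$ and $b$ gives $\|\ip{\bS_a}{\bY'}\|_2=o(s)$. Hence
$\E\ip{\bY}{\bY'}^2=\Var h+o(s^2)$, which completes the proof.
\end{proof}

\end{document}
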